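\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\Ic}{\mathcal{I}}
\newcommand{\Mc}{\mathcal{M}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\Univ}{\mathcal{U}}
\newcommand{\sac}{\sqsubseteq}
\newcommand{\grp}[2]{{#1}^{\langle #2\rangle}}
\newcommand{\focus}[1]{\paragraph{#1.}}

\title{On Langton's Parameter and Universality in Cellular Automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Langton's parameter $\lambda$ is the proportion of non-quiescent entries in
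the table of a cellular automaton (CA). His edge of chaos hypothesis (1990)
asserts that universal CA are most likely to be found near the value of
$\lambda$ that separates order from chaos. We prove an asymptotic form of this
hypothesis for large neighbourhoods. With $K$ neighbours, the critical value is
about $1/(2K)$. In every dimension $d\ge2$, and for every fixed number of
states, a random rule with this parameter is intrinsically universal with
probability tending to $1$. In dimension $1$, the probability stays bounded
away from $0$. The simulations have bounded overhead in time and space. We then
show that the probability of universality with bounded overhead tends to $0$
for every fixed $\lambda\in(0,1)$. In dimension $1$, it already does so when
$\lambda\le 1/2$ exceeds the critical value by a factor growing faster than
$\log^2K$.
\end{abstract}

\section*{Introduction and definitions}

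Some cellular automata (CA) freeze, some look random, and some carry out
arbitrary computations. Langton~\cite{Lan} proposed a way to locate the last
kind in rule space. He sorted rules by the proportion $\lambda$ of their table
entries that differ from a quiescent state, and observed a transition from
ordered to chaotic dynamics as $\lambda$ grows. He conjectured that CA capable
of complex computation, and of universal computation in particular, are most
likely to be found near this transition. This is the \emph{edge of chaos
hypothesis}; we follow the formulation in \cite[Section~5]{MHC}.

The evidence for and against it has been experimental. The transition itself
was studied in \cite{LPL,WL}, and an experiment of Packard~\cite{Pac} seemed to
confirm its link with computation. Mitchell, Hraber and
Crutchfield~\cite{MHC,MCH} repeated this experiment with a different outcome.
They also stressed that individual examples, such as the Game of Life, establish
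no correlation between $\lambda$ and universality. Related questions are still
explored numerically~\cite{Yin}. On the rigorous side, uniformly random rules
have been studied for their periodic orbits~\cite{GL} and their
images~\cite{GK}. Universality is known to have density $1$ in some constrained
families: captive CA, by Theyssier~\cite{The}, and several families with
symmetric rules, by Boyer and Theyssier~\cite{BT}. We know of no theorem that
relates $\lambda$ to the probability of universality.

This paper provides one (Theorem~\ref{thm:main}). Fix the number of states and
let the number $K$ of neighbours grow. At the transition, a random rule is
intrinsically universal with probability tending to $1$ in dimension $d\ge2$,
and with probability bounded away from $0$ in dimension $1$. It simulates each
CA with \emph{bounded overhead}: a simulated step takes a bounded number of
steps, and a simulated cell takes a bounded number of neighbourhoods. Far enough
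on the chaotic side, and in particular for every fixed $\lambda\in(0,1)$, almost
no rule has this property. Far enough on the ordered side, almost all rules are
nilpotent. So the hypothesis holds for universality with bounded overhead. We
do not exclude that chaotic rules are universal through much more expensive
simulations.

The positive results rest on the main idea of~\cite{BT}: try the same
simulation on many subshifts that use different parts of the table, so that one
of the trials succeeds. In~\cite{BT}, symmetry ensures that a trial constrains
a bounded number of entries. Here a trial constrains a number of entries of
order $K$. However, all but finitely many of them can be required to be
quiescent, and at the transition this costs only a constant factor. Each
remaining entry costs a factor of order $1/K$, which is repaid by the freedom to
choose the position of the cell that it creates. Our trials overlap, so we
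replace exact independence by a second moment estimate, as in the search for
small subgraphs of a random graph.

Section~\ref{sec:random} describes the random rules, and
section~\ref{sec:simu} the simulations. Section~\ref{sec:density} shows that
certain periodic circuits appear in random rules at the transition, and
section~\ref{sec:encodings} encodes any CA into such a circuit.
Section~\ref{sec:away} treats rules away from the transition, and
section~\ref{sec:main} puts the results together.

\focus{Definitions and notations}
The dimension $d\ge1$ and the state set $Q=\{0,\dots,n-1\}$, with $n\ge2$, are
fixed. The state $0$ is called quiescent. For a radius $r$, we put $k=2r+1$ and
$K=k^d$. A \emph{window} is an element of $Q^{[-r,r]^d}$. The window of a
configuration $x\in Q^{\ZZ^d}$ at position $u$ is the map $v\mapsto x_{u+v}$. A
CA $\Ac$ is given by a local rule $f$ from windows to $Q$. Its global map $F$ is
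defined by letting $F(x)_u$ be the value of $f$ on the window of $x$ at $u$.
Simulated CA have the same dimension, but arbitrary state sets and radii.

Distances are measured in the maximum norm, and limits are taken as
$k\to\infty$. Constants in $O(\cdot)$ may depend on $d$, on $n$ and on the
circuit under consideration, but not on $k$ or $\lambda$.

\section{Random Rules and the Edge of Chaos}
\label{sec:random}

\focus{The $\lambda$-model}
Under the law $\PP_\lambda$, the entries of $f$ are independent. Each is $0$
with probability $1-\lambda$, and takes each other value with probability
\[q=\lambda/(n-1).\]
This is Langton's random table method. As in~\cite{MHC}, we impose no isotropy
and no condition on constant windows. The value $\lambda=1-1/n$ gives the
uniform law on rules. We also put
\[\mu=1-\max(1-\lambda,q),\]
so that $\mu=\lambda$ whenever $\lambda\le1/2$.

\focus{The critical value}
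We locate the transition by the usual damage spreading
criterion~\cite{DP,LPL}. Changing one cell of a configuration changes its
window at $K$ positions. The expected number of cells that differ after one
step is therefore
\[K\Bigl(2\lambda-\frac{n}{n-1}\lambda^2\Bigr).\]
The critical value $\lambda_c$ is the least $\lambda$ for which this number is
$1$, so $\lambda_c\sim1/(2K)$. The constant $1/2$ will play no role, since our
positive results hold for every $\lambda$ of order $1/K$. For $n=2$, exchanging
the two states gives a second transition at $1-\lambda_c$, with the same
results.

\section{Simulations and Overhead}
\label{sec:simu}

We use the standard notion of intrinsic simulation~\cite{Oll}. Given
$m=(m_1,\dots,m_d)$, $t\ge1$ and $z\in\ZZ^d$, the rescaling $\grp{\Ac}{m,t,z}$
is the CA whose cells are the blocks of size $m_1\times\dots\times m_d$ of
$\Ac$, and whose global map is $F^t$ followed by the translation by $z$. We
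write $\Bc\sac\Bc'$ if some injection of the states of $\Bc$ into those of
$\Bc'$, applied to every cell, commutes with the global maps.

\begin{defi}
A CA $\Ac$ \emph{simulates} $\Bc$ if $\Bc\sac\grp{\Ac}{m,t,z}$ for some $m,t,z$.
If $\Ac$ has radius $r$, the simulation has \emph{overhead} $C$ when $t\le C$
and $m_i\le Ck$ for all $i$. A CA is \emph{(intrinsically) universal} if it
simulates every CA of its dimension.
\end{defi}

Simulations compose, and the parameters $m_i$ and $t$ multiply. Universal CA
exist in every dimension~\cite{Oll}; we fix one and call it $\Bc_0$. Let $\Univ$
be the set of universal CA, and let $\Univ_C\subseteq\Univ$ be the set of CA
that simulate $\Bc_0$ with overhead $C$. A member of $\Univ_C$ simulates any
$\Bc$ with overhead $C\cdot C_\Bc$, where $C_\Bc$ depends only on $\Bc$. In
particular, another choice of $\Bc_0$ would only change $C$ by a constant
factor.

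\section{Asymptotic Density of Planted Circuits}
\label{sec:density}

\subsection{Anchored circuits}

\begin{defi}
A \emph{circuit} with periods $L\ge9$ and $T\ge1$ is a set of \emph{nodes} in
$\ZZ^d\times\ZZ$, invariant under $\Gamma=L\ZZ^d\times T\ZZ$. Its \emph{row} $t$
consists of the nodes $(z,t)$. The \emph{inputs} of $(z,t)$ are the nodes
$(z',t-1)$ with $|z'-z|\le1$. Each node has one or more \emph{clauses}, which
are non-empty sets of inputs, chosen in a $\Gamma$-invariant way. The members of
its clauses are its \emph{parents}.
\end{defi}

Any set of \emph{active} nodes in one row determines the active nodes of the
next row: a node is active if and only if the set of its active inputs is one of
its clauses. Passing from row $0$ to row $T$ defines a CA $\Cc^*$ associated
with the circuit $\Cc$. Its states are the sets of nodes of row $0$ in the
block $[0,L)^d$.

\begin{defi}
A circuit is \emph{anchored} if it has a $\Gamma$-orbit of nodes, called
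\emph{roots}, such that:
\begin{itemize}
\item[(A1)] every infinite sequence of nodes, each followed by one of its
parents, contains a root;
\item[(A2)] among the ancestors of a root there are two distinct roots of the
same row;
\item[(A3)] each node that is not a root has one clause, and a root has either
one clause (\emph{type~I}) or two (\emph{type~II}).
\end{itemize}
\end{defi}

\begin{prop}
\label{prop:plant}
Let $\Cc$ be an anchored circuit. Let $p(k,\lambda)$ be the
$\PP_\lambda$-probability that $\Ac$ simulates $\Cc^*$ with overhead
$\max(L,T)$.
\begin{enumerate}
\item If $\Cc$ has type~I, there is $\varepsilon>0$ such that
$p(k,\lambda)\to1$ uniformly for
$K^{-1-\varepsilon}\le\lambda\le\varepsilon(\log K)/K$.
\item If $\Cc$ has type~II and $d=1$, then for each $c\ge1$ there is $p_c>0$
such that $p(k,\lambda)\ge p_c$ for all large $k$ and all
$\lambda\in[1/(ck),c/k]$.
\end{enumerate}
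\end{prop}

The rest of this section proves the proposition.

\subsection{Placements}

Attach two \emph{points}, called \emph{twins}, to each node. The roots of a
circuit of type~II are an exception and get a single point. An active node will
be represented by putting state $1$ on its points, and the vector between twins
will tell the rule which node it is looking at. Let $\Vc$ be the finite set of
$\Gamma$-orbits of points. We identify $v\in\Vc$ with its representative whose
node $(z_v,t_v)$ lies in $[0,L)^d\times[0,T)$.

Let $h=\lfloor2r/3\rfloor$, and let $\eta\le k/100$ be an integer tending to
infinity with $k$. A \emph{placement} is a tuple
\[\theta=\bigl((\xi_v)_{v\in\Vc},\,\delta,\,s\bigr),\qquad
\xi_v,\delta\in\{0,\dots,\eta-1\}^d,\quad s\in\{0,\dots,\eta-1\}.\]
Put $\sigma=hL+s$. The translate of $v$ by $(Li,Tj)\in\Gamma$ is given the
position
\[hz_v+\xi_v+\sigma i+j\delta\ \in\ZZ^d .\]
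For a set $y$ of nodes of one row, $\langle y\rangle$ is the configuration equal
to $1$ at the positions of their points and to $0$ elsewhere.

Twins are at distance less than $\eta$. More generally, take two points in the
same row or in consecutive rows, whose nodes are at spatial distance $D$. The
distance between their positions differs from $hD$ by at most $(D+2)\eta$. For
large $k$, this has two consequences.
\begin{itemize}
\item[(G1)] Among the points of the preceding row, the window centred at a point
of a node contains exactly the points of its inputs. They are at distance less
than $r-\eta$ from the centre.
\item[(G2)] If two points of one row fit in a window, their nodes are at
distance at most $3$.
\end{itemize}

A \emph{close pair} is an ordered pair of distinct points of one row whose nodes
are at distance at most $3$. Let $\Delta(\theta)$ be the set of the difference
vectors of close pairs. Say that $\theta$ is \emph{generic} if close pairs in
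different $\Gamma$-orbits have different vectors. Since $L\ge9$, a close pair is
determined up to $\Gamma$ by the orbits $v,v'$ of its points, and $v\ne v'$. Its
vector is $\xi_{v'}-\xi_v$ plus terms that involve no $\xi$. Hence all
placements but a proportion $O(1/\eta)$ are generic. In a generic placement,
distinct points of a row have distinct positions, because a close pair and its
reverse have different vectors.

Let $W(\theta)$ be the set of all windows of all configurations
$\langle y\rangle$. By periodicity and (G2),
\begin{equation}
\label{eq:W}
|W(\theta)|\le T\sigma^d\,2^{4^d}=O(K).
\end{equation}
A \emph{production} is a pair $(v,A)$, where $v\in\Vc$ and $A$ is a clause of
the node of $v$. Let $w_\theta(v,A)$ be the window of $\langle A\rangle$ at the
position of $v$, and let $\Pi(\theta)\subseteq W(\theta)$ be the set of these
windows. The trial associated with $\theta$ is the event
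\[E_\theta:\qquad f=1\ \text{ on }\Pi(\theta),\qquad
f=0\ \text{ on }W(\theta)\setminus\Pi(\theta).\]

\begin{lem}
\label{lem:sim}
If $\theta$ is generic and $E_\theta$ holds, then $\Ac$ simulates $\Cc^*$ with
overhead $\max(L,T)$.
\end{lem}

\begin{proof}
Let $y$ be a set of nodes of one row, and let $y'$ be the set that it activates
in the next row. We show that $F\langle y\rangle=\langle y'\rangle$. By (G1), the
window of $\langle y\rangle$ at a point of $y'$ belongs to $\Pi(\theta)$.

Conversely, suppose that the window of $\langle y\rangle$ at some position $u$
is $w_\theta(v,A)$. We claim that some $\gamma\in\Gamma$ maps a point of $A$ to
the point of $y$ seen at the same place in this window. If the window contains
two $1$'s, this follows from (G2) and genericity. Otherwise $A$ consists of a
root of type~II, and the only $1$ is at distance less than $r-\eta$ from $u$. The
point of $y$ seen there has no twin, since the twin would lie in the window. So
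it is a root too, and the claim follows.

Therefore $u$ is the position of $\gamma v$. By (G1), the set of active inputs
of the node of $\gamma v$ is $\gamma A$, so this node belongs to $y'$. At all
other positions $f$ returns $0$.

The points of the block $Li+[0,L)^d$ of row $0$ are placed in
$\sigma i+[0,\sigma)^d$, and row $T$ is placed as row $0$ translated by $\delta$.
Hence $\Cc^*\sac\grp{\Ac}{(\sigma,\dots,\sigma),T,-\delta}$, with
$\sigma\le Lk$.
\end{proof}

\subsection{Overlaps between trials}

\begin{lem}
\label{lem:rank}
Let $S$ be a non-empty set of productions, and prescribe a window for each of
them. The proportion of placements $\theta$ for which $w_\theta$ takes all the
prescribed values on $S$ is $O(\eta^{-d|S|-1})$ in type~I. It is
$O(\eta^{-|S|})$ in type~II when $d=1$.
\end{lem}

\begin{proof}
Define a directed graph on $\Vc$ as follows. For each $(v,A)\in S$ and each point
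of $A$, which is the translate of some $v'\in\Vc$ by some $(Li,Tj)$, draw an arc
from $v$ to $v'$ with label $(i,j)$. Up to $O(1)$ ways of matching points with
the $1$'s of the prescribed windows, the prescription fixes the value of
\begin{equation}
\label{eq:form}
\xi_{v'}-\xi_v+si+j\delta
\end{equation}
for every arc. A system of affine equations of rank $\rho$ is satisfied by a
proportion at most $\eta^{-\rho}$ of the placements. So it is enough to bound
the rank of the coordinates of the linear forms~\eqref{eq:form}.

Let $U$ be the set of those $v$ that occur in some $(v,A)\in S$. Call $S$
\emph{full} if the circuit has type~I, or if $S$ contains both productions of
the root. We shall prove that the rank is at least $d|U|$, and at least $d|U|+1$
if $S$ is full. This gives the lemma, because $|S|=|U|$ except when $S$ is full
in type~II, where $|S|=|U|+1$.

Let $U_1$ be the set of vertices of $U$ from which a vertex outside $U$ can be
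reached, and let $U_2=U\setminus U_1$. For each $v\in U_1$, select the first arc
of a shortest path from $v$ to a vertex outside $U$. The equations of the
selected arcs can be solved for $(\xi_v)_{v\in U_1}$ in terms of the other
variables. They contribute $d|U_1|$ to the rank, in addition to any forms of the
system that involve only those other variables.

Suppose first that $U_2\ne\emptyset$. All arcs starting in $U_2$ end in $U_2$.
Fix a point $o\in\Vc$ of a root. By (A1), and because twins occur together in
clauses, every vertex of $U_2$ has a path of positive length to $o$. In
particular $o\in U_2$. Consider the common kernel of the forms of the arcs
starting in $U_2$, in the $d|U_2|+d+1$ variables $(\xi_v)_{v\in U_2},\delta,s$.
On this kernel, the paths to $o$ express every $\xi_v$ in terms of
$\xi_o,\delta,s$. A cycle through $o$ gives $si+j\delta=0$, where $j\ne0$ because
each arc goes back one row. So the kernel has dimension at most $d+1$, and these
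forms have rank at least $d|U_2|$.

If moreover $S$ is full, the graph contains all the arcs from $o$ and from its
ancestors. By (A2), there are two cycles through $o$ with total labels $(i,j)$
and $(i',j)$, where $i\ne i'$. Hence $s=0$ on the kernel, and the rank is at
least $d|U_2|+1$.

Suppose now that $U_2=\emptyset$ and that $S$ is full; we need one more form.
Some arc ends at a vertex $v'\notin U$. This vertex is not a root of type~II,
since such a root belongs to $U$. So it has a twin $v''$, and the same production
gives an arc to $v''$ with the same label. Thus the system contains the form
$\xi_{v''}-\xi_{v'}$. Follow the selected arcs from $v''$ to a vertex
$u\notin U$, and let $(i,j)$ be the total label of this path. Modulo the selected
forms,
\[\xi_{v''}-\xi_{v'}=\xi_u-\xi_{v'}+si+j\delta .\]
The right-hand side involves no variable indexed by $U_1$. It is non-zero if
$u\ne v'$. If $u=v'$, the path has positive length and $t_{v''}=t_{v'}$, so
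$j\ne0$ and it is again non-zero.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:plant}]
Let $X=\sum_\theta\mathbf{1}_{E_\theta}/\PP_\lambda(E_\theta)$, summed over
generic placements. By Lemma~\ref{lem:sim} and the Cauchy--Schwarz inequality,
\[p(k,\lambda)\ \ge\ \PP_\lambda(X>0)\ \ge\
\frac{(\mathbb{E}X)^2}{\mathbb{E}X^2}=\frac1{\overline R},\]
where $\overline R$ is the average, over pairs of generic placements, of
\[R(\theta,\theta')=
\frac{\PP_\lambda(E_\theta\cap E_{\theta'})}
{\PP_\lambda(E_\theta)\,\PP_\lambda(E_{\theta'})}
\ \le\ q^{-|\Pi(\theta)\cap\Pi(\theta')|}\,
(1-\lambda)^{-|W(\theta)\cap W(\theta')|}.\]
By~\eqref{eq:W}, the last factor is at most $e^{O(\lambda K)}$.

Fix $\theta$, and let $J=O(1)$ be the number of productions. If
$|\Pi(\theta)\cap\Pi(\theta')|=j\ge1$, then $w_{\theta'}$ takes values in
$\Pi(\theta)$ on some set of $j$ productions. There are $O(1)$ choices for this
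set and for these values. So the bounds of Lemma~\ref{lem:rank}, with $|S|=j$,
apply to the proportion of such $\theta'$.

In case~2, take $\eta=\lfloor k/100\rfloor$. Then
$\overline R\le e^{O(\lambda K)}\sum_{j=0}^{J}O\bigl((q\eta)^{-j}\bigr)$, which is
bounded in terms of $c$.

In case~1, take $\eta=\lfloor k/\log^2k\rfloor$. Suppose that $\Delta(\theta)$
and $\Delta(\theta')$ are disjoint. A window common to $W(\theta)$ and
$W(\theta')$ then contains at most one $1$. Every point has a twin, so such a
window is not in $\Pi(\theta)$, and its $1$, if any, is within distance $\eta$ of
its boundary. There are at most $1+2d\eta k^{d-1}$ such windows, whence
\[R(\theta,\theta')\le\exp\bigl(O(\lambda K/\log^2k)\bigr)=1+o(1).\]
The other placements $\theta'$ form a proportion $O(1/\eta)$. Their contribution
to $\overline R$ is at most
\[e^{O(\lambda K)}\sum_{j=0}^{J}O\bigl(\eta^{-1}(q\eta^d)^{-j}\bigr)
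\ \le\ k^{-1+O(\varepsilon)+o(1)},\]
since $\lambda K\le\varepsilon\log K$ and $q\eta^d\ge K^{-\varepsilon-o(1)}$. For
small $\varepsilon$ this tends to $0$, and so $\overline R\le1+o(1)$.
\end{proof}

\section{Encodings}
\label{sec:encodings}

We now encode any CA into an anchored circuit. Simulating CA by periodic Boolean
circuits is classical~\cite{Oll}. The constraint here is (A3): apart from the
root, every gate is a conjunction with at least one unnegated input.

\begin{prop}
\label{prop:encode}
For every CA $\Bc$ there is an anchored circuit $\Cc$ such that $\Cc^*$
simulates $\Bc$. It has type~I if $d\ge2$, and type~II if $d=1$.
\end{prop}

\focus{Programs}
We describe circuits by programs acting on \emph{slots}, located at the sites of
$3\ZZ^d$. The period $L$ is a large multiple of $6$. At each stage a slot is
either vacant or holds a \emph{wire}, that is, a node with its Boolean value.

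An \emph{instruction} acts on two adjacent slots, and simultaneously on all their
translates by $L\ZZ^d$. Let $a,b$ be their values, a vacant slot counting as $0$.
Each of the two slots becomes vacant or receives one of
\[a\wedge b,\qquad a\wedge\neg b,\qquad \neg a\wedge b,\]
where the unnegated letters must come from occupied slots. In particular, a wire
can be deleted, or moved or copied to an adjacent vacant slot.

An instruction on the slots $u$ and $u+3e$, with $e$ a unit vector, takes three
rows. In the first row, the wires are moved to $u+e$ and $u+2e$. In the second
row, the nodes at these two sites have both wires as inputs, and the clause of
each is the set of its unnegated letters. In the third row, the results are moved
back to $u$ and $u+3e$. All other wires are held in place. They stay at distance
at least $2$ from the nodes just described, so no further inputs arise.

A finite program that ends with the same occupied slots as it started with thus
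defines a circuit. We say that a wire \emph{descends only} from a set of nodes if
every infinite chain of parents starting from it meets that set.

\focus{Dimension at least 2}
Call \emph{registers} the slots in $6\ZZ^d$. Since $d\ge2$, the other slots form
a connected set, adjacent to every register. A copy of a register $y$ can
travel through this set to any register $x$, in the same block or in another one.
This provides the operations $x\leftarrow y$ (for vacant $x$),
$x\leftarrow x\wedge y$ and $x\leftarrow x\wedge\neg y$.

Each block has a register $c$ holding $1$, data registers holding a state of
$\Bc$ in binary, and vacant scratch registers. The program begins with
$c\leftarrow c\wedge c'$, where $c'$ is the corresponding register of an adjacent
block. Next, the operations $x\leftarrow c$, $x\leftarrow x\wedge\neg y_1$,
\dots, $x\leftarrow x\wedge\neg y_m$ put the \textsc{nor} of any registers into a
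scratch register, and the result descends only from $c$. Every Boolean function
can be computed by \textsc{nor} gates. So we can compute each bit of the next
state of $\Bc$ as the output of such a gate. Finally we vacate the data
registers, copy the new bits into them, and vacate the scratch registers.

We obtain $\Bc\sac\Cc^*$. Let the roots be the nodes of $c$ in the rows divisible
by $T$. Every wire of row $T$ descends only from the roots of row $0$, which
gives (A1). The first operation gives (A2), and the circuit has type~I.

\focus{Dimension 1: lists of wires}
On a line, wires cannot go round each other. When there are enough vacant slots,
only their order matters, so we regard the wires as a periodic list. We may
delete or duplicate a wire, and apply an instruction to two neighbours in the
list. Two neighbours $a,b$ that are never both $1$ can be swapped, by the
instruction $(a,b)\to(\neg a\wedge b,\ a\wedge\neg b)$. The \emph{one-hot code} of
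an element of a finite set is a list with one wire per element, in which only the
wire of that element is $1$. The wires of such a code can be permuted at will.

\begin{lem}
\label{lem:onehot}
A list $(1,w_1,\dots,w_m)$ can be turned into $(1,e_1,\dots,e_N)$, where
$(e_1,\dots,e_N)$ is the one-hot code of any given function of $w_1,\dots,w_m$.
All the resulting wires descend only from the leading wire.
\end{lem}

\begin{proof}
Duplicating the leading wire gives the one-hot code of the empty tuple. Suppose
that we have the code of $(w_1,\dots,w_{l-1})$, followed by $b=w_l$. We pass $b$
to the left through each wire $e$ of the code by
\[(e,b)\to(e,e,b)\to(e,\ \neg e\wedge b,\ e\wedge b)
\to(\neg e\wedge b,\ e,\ e\wedge b)
\to(\neg e\wedge b,\ e\wedge\neg b,\ e\wedge b).\]
The value of the travelling wire can change only when it passes the wire equal to
$1$, and all the wires that it meets afterwards are $0$. Deleting it at the end
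leaves the code of $(w_1,\dots,w_l)$.

Once $l=m$, sort the wires of the code into consecutive groups, one for each
value of the function. Put a copy $y$ of the leading wire in front of them. We
treat the groups from left to right, maintaining that $y$ is the disjunction of
the remaining groups. Duplicate $y$ into $(y,y')$, and let $y'$ absorb the wires
of the next group by $(y',e)\to y'\wedge\neg e$. Then replace $(y,y')$ by
$(y\wedge\neg y',\ y\wedge y')$. The first of these wires is the disjunction of
the group, and the second is the new $y$. Delete $y$ after the last group. In
this phase the wires $e$ are only used negated, which proves the last assertion.
\end{proof}

\focus{Dimension 1: particle automata}
In a \emph{particle automaton} $\Mc$, each state is either \emph{resting} or
\emph{moving}, and the new state of cell $i$ is a function $g(\alpha,\beta)$. Here
$\alpha$ is the state of cell $i$ if it is resting, $\beta$ is the state of cell
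$i+1$ if it is moving, and each is $\bot$ otherwise.

We build a circuit of type~II with $\Mc\sac\Cc^*$. Block $i$ holds a wire $1$
followed by the one-hot code of the state of cell $i$. Sort this code and
duplicate the wires $1$, so that each code appears as
\[(a,\ \text{moving wires},\ \text{resting wires},\ b).\]
Here $a$ is a copy of the $1$ of block $i$, and $b$ is a copy of the $1$ of block
$i+1$. Pass $a$ to the right through the moving wires by
$(a,e)\to(a\wedge e,\ a\wedge\neg e)$. This preserves the value of $e$, because
$a$ is still $1$ when it meets the wire equal to $1$. Pass $b$ to the left through
the resting wires in the same way. We get
\[(\text{moving wires},\ a,\ b,\ \text{resting wires}),\]
where $a=1$ if and only if the state is resting, and $b=\neg a$.

Now merge $a$ and $b$ by one exceptional instruction, whose output node has the
two clauses $\{a\}$ and $\{b\}$. This node is the root, and its value is $1$.
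Between it and the next root lie the resting wires of cell $i$ and the moving
wires of cell $i+1$. They determine $(\alpha,\beta)$, so Lemma~\ref{lem:onehot}
produces the code of $g(\alpha,\beta)$. Finally, move the wires to their initial
slots.

At the end of the program every wire descends only from a root, which gives
(A1). The wires $a$ and $b$ descend from two adjacent roots of the previous
period, which gives (A2).

It remains to simulate an arbitrary $\Bc$, of radius $\rho\ge1$, by a particle
automaton. We use a blank state, which is moving, and particles with a finite
memory. A moving particle goes one cell to the left, and a cell that gets no
particle becomes blank. In our configurations no particle will move onto a
resting one. A resting particle then sees $\beta=\bot$ if the next cell on its
right holds a resting particle, and a blank $\beta$ otherwise.

Put at position $2i$ a particle holding the state of cell $i$ of $\Bc$, and fill
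the other positions with blanks. For each state $j$ of $\Bc$ in turn, the
particles perform a round of three steps:
\begin{enumerate}
\item the particles holding $j$ move, and the others rest;
\item all particles rest, and test whether the next cell on their right is
occupied;
\item the particles not holding $j$ move, and the others rest.
\end{enumerate}
A round shifts all particles by one cell, without collision. The test succeeds
exactly when the particle does not hold $j$ and the next particle does. After all
the rounds, each particle therefore knows the state held by the next one: it is
the $j$ for which the test succeeded, or its own state if there is no such $j$.

Run this protocol $2\rho$ times, each time passing on the state just received.
Particle $i$ then knows the states of cells $i,\dots,i+2\rho$. It computes the
next state of cell $i+\rho$ and erases the rest of its memory. Hence
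$\Bc\sac\grp{\Mc}{2,t,z}$ for suitable $t$ and $z$. This completes the proof of
Proposition~\ref{prop:encode}.\qed

\section{Away from the Edge}
\label{sec:away}

\subsection{Counting coincidences between windows}

A union bound over space-time diagrams has to account for windows that occur
several times, since each of them constrains the rule only once. The next lemma
shows that these coincidences have a short description. It is related to the
repeat covers of McGoff and Pavlov~\cite{MP}. Those are used to reconstruct a
pattern, whereas we need the exact equality relation between its windows.

\begin{lem}
\label{lem:repeats}
Let $\ell\ge k$ be a power of $2$, let $\Omega$ be a disjoint union of copies of
the box $[0,\ell)^d$, and let $M=|\Omega|$. Each pattern in $Q^\Omega$ defines the
equivalence relation ``having the same window'' on the positions whose window lies
inside their box. The number of relations obtained in this way is at most
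$\exp\bigl(O(Mk^{-1}\log^2M)\bigr)$.
\end{lem}

\begin{proof}
Fix a pattern. Order $\Omega$ by the index of the box, and then
lexicographically. For $j\ge1$, let $\sim_j$ be the relation defined as in the
statement, with windows of radius $j$. A position is a \emph{$j$-repeat} if it is
$\sim_j$-equivalent to an earlier one. A $j$-repeat is also a $j'$-repeat for
$j'\le j$.

A dyadic subcube of a box is \emph{$j$-copyable} if a single translation, possibly
into another box, maps each of its positions to an earlier $\sim_j$-equivalent
position. The maximal $j$-copyable cubes partition the $j$-repeats. Let $N_j$ be
their number. These cubes, each with one such translation, determine $\sim_j$,
because iterating the translations leads from any position to the first member of
its class.

Suppose that $\omega$ lies in a maximal $j$-copyable cube of side $g$. Then
$g<\ell$, as the windows at the boundary of a box do not lie inside it. Moreover
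$\omega$ is not a $(j+2g)$-repeat, for otherwise the dyadic cube of side $2g$
containing $\omega$ would be $j$-copyable. For given $\omega$ and $g$, there are
at most $2g$ values of $j$ such that $\omega$ is a $j$-repeat and not a
$(j+2g)$-repeat. Giving weight $g^{-d}$ to each position of a cube of side $g$, we
obtain
\[\sum_{j=1}^{r}N_j\ \le\ M\sum_{g=1,2,4,\dots,\ell/2}2g\cdot g^{-d}
\ \le\ 2M\log_2\ell .\]
So $N_j\le 2Mr^{-1}\log_2\ell$ for some $j\le r$. For this $j$, the relation
$\sim_j$ determines $\sim_r$, since a window of radius $r$ is a union of windows
of radius $j$. There are $r$ choices for $j$, and at most $2M^2$ for each cube
with its translation. The bound follows.
\end{proof}

\subsection{The chaotic side}

Let $\Ic$ be the identity CA with states $0$ and $1$. Simulating $\Ic$ just means
storing one bit in each block.

\begin{prop}
\label{prop:chaos}
There is $\gamma>0$ such that, for all large $k$, all $\lambda$ and all integers
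$1\le C\le k$,
\[\PP_\lambda\bigl(\Ac\text{ simulates }\Ic\text{ with overhead }C\bigr)
\le\exp\bigl(\gamma^{-1}C^{d+1}k^{d-1}\log^2k-\gamma\mu K\bigr).\]
\end{prop}

\begin{proof}
Suppose that $\Ic\sac\grp{\Ac}{m,t,z}$ with overhead $C$. Let $x^0$ encode the
zero configuration of $\Ic$, and let $y^0$ encode the configuration with a single
$1$, at the origin. Put $x^\tau=F^\tau x^0$ and $y^\tau=F^\tau y^0$.

\emph{Step 1: many distinct windows have equal images.}
For $0\le\tau\le t$, the set where $x^\tau$ and $y^\tau$ differ is finite and
non-empty. At time $t$ it is a translate of the set at time $0$. So there is a
step $\tau\to\tau+1$, with $\tau<t$, at which the minimum of the first coordinate
on this set does not decrease, or its maximum does not increase. The two cases
are symmetric, and we treat the first.

Write $x=x^\tau$ and $y=y^\tau$. Let $a$ be the lexicographically least cell where
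they differ, let $b=\lfloor r/3\rfloor$, and let $B=a+[-b,-1]^d$. For $u\in B$,
the windows of $x$ and $y$ at $u$ cover $a+[-2b,2b]^d$, so they are different.
They have the same image under $f$, because $u_1<a_1$.

We claim that the windows of $x$ at the positions of $B$ are pairwise distinct, or
those of $y$ are. Otherwise there are lexicographically positive vectors $v,v'$ of
norm less than $b$ such that $x_w=x_{w+v}$ and $y_w=y_{w+v'}$ for all
$w\in a+[-2b,2b]^d$. The cells $a-v$, $a-v'$ and $a-v-v'$ precede $a$, so $x$ and
$y$ agree on them. We get the contradiction
\[x_a=x_{a-v}=y_{a-v}=y_{a-v-v'}=x_{a-v-v'}=x_{a-v'}=y_{a-v'}=y_a .\]

\emph{Step 2: passing to a torus.}
Choose multiples $\ell_i$ of $m_i$ with $3Ck\le\ell_i\le4Ck$. Modify $y^0$ by
repeating its exceptional block with periods $\ell_1,\dots,\ell_d$. The windows
and images used in step~1 depend only on initial cells within distance
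$2tr\le Ck$ of the original block, so they are unchanged.

The configurations $x^0,\dots,x^{t-1},y^0,\dots,y^{t-1}$ now form a pattern $D$ on
a union $\Omega_0$ of $2t$ tori. Let $\pi$ be the permutation of $\Omega_0$ that
sends a position to the same position at the next time, and sends position $u$ at
time $t-1$ to position $u+z$ at time $0$. For every $\omega\in\Omega_0$, the value
$D(\pi\omega)$ is the image under $f$ of the window of $D$ at $\omega$.

\emph{Step 3: the union bound.}
Fix $t$, $\tau$, the $\ell_i$, the vector $z$ and the box $B$ modulo the $\ell_i$,
and the relation $\sim$ of equality between the windows of $D$. There are
$k^{O(1)}$ choices for all of these but $\sim$. To count the choices of $\sim$,
unfold the tori onto $2t$ boxes whose side is a power of $2$ between $5Ck$ and
$10Ck$. Lemma~\ref{lem:repeats}, with $M=O(C^{d+1}K)$, bounds their number by
$\exp\bigl(O(C^{d+1}k^{d-1}\log^2k)\bigr)$.

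The map $D\circ\pi$ is constant on the classes of $\sim$. So $D$ is determined by a
function $\varphi$ from the classes to $Q$. Distinct classes have distinct
windows. Hence the probability that $f$ is compatible with $D$ is
$\prod_\kappa\nu(\varphi(\kappa))$, where $\nu$ is the law of one entry and
$\kappa$ ranges over the classes.

For each $u\in B$, join the classes of the windows of $x^\tau$ and $y^\tau$ at $u$
by an edge. By step~1, we need only consider data for which this graph has no loop
and at least $b^d$ non-isolated vertices. It then contains a forest with at least
$b^d/2$ edges. Also by step~1, $\varphi$ is constant along edges. The sum of
$\prod_\kappa\nu(\varphi(\kappa))$ over such $\varphi$ is at most the probability
that independent variables of law $\nu$ agree along the edges of this forest. That
probability is at most $(\max\nu)^{b^d/2}=(1-\mu)^{b^d/2}$. Multiplying by the
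number of choices gives the result.
\end{proof}

\subsection{The ordered side}

\begin{prop}
\label{prop:order}
Suppose that $d=1$ and $\lambda\le k^{-6}$, or that $d\ge2$ and
$\lambda\le\exp(-k^{d-1}\log^3k)$. Then, with probability tending to $1$, the map
$F^{K+1}$ sends every configuration to the zero configuration.
\end{prop}

\begin{proof}
Call \emph{cube} a translate of $[0,k)^d$. An \emph{occurrence set} is a non-empty
subset of a given cube that consists, for some configuration and some window $w$,
of the positions of the cube at which $w$ occurs. Let $H$ be the number of
occurrence sets. Lemma~\ref{lem:repeats} gives
$H\le\exp\bigl(O(k^{d-1}\log^2k)\bigr)$.

For $d=1$, a standard argument shows that occurrence sets are arithmetic
progressions, so that $H=O(k^2\log k)$. Indeed, let $g,g'$ be the gaps between
three consecutive occurrences, and let $g_0$ be the least period of $w$. Both gaps
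are periods of $w$, and $g+g_0\le g+g'<k$. By the theorem of Fine and
Wilf~\cite{FW}, $\gcd(g,g_0)$ is a period, so $g_0$ divides $g$. The two
occurrences at distance $g$ overlap on at least $g_0$ letters. Their union thus
has period $g_0$, and since they are consecutive, $g=g_0$. Likewise $g'=g_0$.

Suppose that $F^{K+1}x\ne0$. For a cube $I$ and $\tau\ge1$, let $N(\tau,I)\le K$ be
the number of distinct windows with non-zero image that occur in $F^{\tau-1}x$ at
positions of $I$. Start from a pair $(K+1,I)$ with $N(K+1,I)\ge1$. The windows
centred in $I$ are covered by $2^d$ cubes $I'$, in fixed positions relative to
$I$. Whenever one of them has $N(\tau-1,I')>N(\tau,I)$, pass from $(\tau,I)$ to
$(\tau-1,I')$. This happens at most $K-1$ times. We therefore reach a pair with
$\tau\ge2$, $N=N(\tau,I)\ge1$, and $N(\tau-1,I')\le N$ for all the cubes $I'$.

On each $I'$, the configuration $F^{\tau-1}x$ is described by at most $N$
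occurrence sets, each with a non-zero state. This leaves at most $(nH)^N$
possibilities per cube. Choosing $N$ positions in $I$ then specifies $N$ distinct
windows on which $f$ is non-zero. The resulting family of sets of windows does not
depend on $f$. So the probability that $F^{K+1}$ is not identically zero is at
most
\[\sum_{N\ge1}\bigl(\lambda K(nH)^{2^d}\bigr)^N .\]
Under either hypothesis, $\lambda K(nH)^{2^d}\to0$.
\end{proof}

\section{Universality at the Edge}
\label{sec:main}

\begin{thm}
\label{thm:main}
Fix $d\ge1$ and $n\ge2$. There are constants $C$ and $\varepsilon>0$ such that the
following hold for every sequence $\lambda=\lambda(k)$.
\begin{enumerate}
\item If $d\ge2$ and $K^{-1-\varepsilon}\le\lambda\le\varepsilon(\log K)/K$, then
$\PP_\lambda(\Univ_C)\to1$.
\item If $d=1$ and $\lambda=\Theta(1/k)$, then $\liminf\PP_\lambda(\Univ_C)>0$.
\item If $\mu k/\log^2k\to\infty$, then $\PP_\lambda(\Univ_{C'})\to0$ for every
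constant $C'$, and more generally whenever
$C'=o\bigl((\mu k/\log^2k)^{1/(d+1)}\bigr)$.
\item Under the hypotheses of Proposition~\ref{prop:order},
$\PP_\lambda(\Univ)\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
For items 1 and 2, apply Proposition~\ref{prop:encode} to $\Bc_0$, apply
Proposition~\ref{prop:plant} to the resulting circuit, and compose the two
simulations. For item~3, a member of $\Univ_{C'}$ simulates $\Ic$ with overhead
$O(C')$, and $\mu K\to\infty$, so the bound of Proposition~\ref{prop:chaos} tends
to $0$. For item~4, a CA with a constant iterate cannot simulate $\Ic$.
\end{proof}

Items 1 and 2 cover $\lambda=\lambda_c$. Item~3 covers every fixed
$\lambda\in(0,1)$, and hence the uniform law on rules. The table summarises the
theorem for $\lambda\le1/2$.

\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|l|l|}
\hline
\textbf{Regime} & \textbf{Dimension} & \textbf{Condition on $\lambda$} &
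\textbf{Conclusion}\\
\hline
Order & $d=1$ & $\lambda\le k^{-6}$ & $\PP_\lambda(\Univ)\to0$\\
Order & $d\ge2$ & $\lambda\le\exp(-k^{d-1}\log^3k)$ & $\PP_\lambda(\Univ)\to0$\\
Edge & $d=1$ & $\lambda=\Theta(1/k)$ & $\liminf\PP_\lambda(\Univ_C)>0$\\
Edge & $d\ge2$ & $K^{-1-\varepsilon}\le\lambda\le\varepsilon(\log K)/K$ &
$\PP_\lambda(\Univ_C)\to1$\\
Chaos & $d\ge1$ & $\lambda k/\log^2k\to\infty$ &
$\PP_\lambda(\Univ_{C'})\to0$ for all $C'$\\
\hline
\end{tabular}
\end{center}

Every property that holds for some CA, and that passes from a simulated CA to its
simulator, holds for all universal CA. So the lower bounds of items 1 and 2 apply
to each such property. In particular, for $d\ge2$, all these properties have
probability tending to $1$ at the edge of chaos.

\section{Open Problems and Future Work}

Theorem~\ref{thm:main} separates the edge of chaos from both phases, but it does
not determine the whole range of $\lambda$ in which universality is likely. The
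following cases remain open:
\begin{itemize}
\item the range between the edge and the bounds of
Proposition~\ref{prop:order}, which we do not expect to be optimal;
\item for $d\ge2$, bounded overhead between $(\log K)/K$ and $(\log^2k)/k$;
\item for $d=1$, the limit of the probability at $\lambda=c/k$, if it exists.
\end{itemize}
In the last case our method gives no limit $1$, because the second clause of the
root uses up the factor $\eta$ gained in Lemma~\ref{lem:rank}.

On the chaotic side, we exclude only simulations whose overhead is below a power
of $k$. Our counting argument says nothing about larger overheads. Treating all
of them for the uniform law in dimension $1$ would settle, for growing
neighbourhoods, the density of universality among all CA, a question raised
in~\cite{BT}.

Finally, it would be interesting to treat a fixed neighbourhood with a growing
number of states, as in~\cite{WL}, and to add the isotropy and quiescence
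conditions used in Langton's original experiments.

\end{document}
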